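# Short-range infinite chess is universal, move for move

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolan and Tsevas proved that infinite chess simulates every open Gale–Stewart game with draws, using bishop moves of unbounded length. They asked whether this is possible when moves have bounded length. We prove that it is, for every bound. Each move of the simulated game is a single pawn move, and game values from $\omega^2$ upwards are preserved exactly. For a computable game the position can be taken eventually periodic. Consequently, deciding the winner of an eventually periodic position is $\Pi^1_1$-complete, and the values of such positions have supremum $\omega_1^{\mathrm{CK}}$.

## 1. Introduction

### Conventions

We use the rules of [BT]. The board is $\mathbb Z^2$, and $(x,y)$ lies on file $x$ and rank $y$. Each player has one king. White pawns move up and black pawns move down. There is no promotion, castling or double step. Stalemate and infinite play are draws. Our results hold with or without the fifty-move and repetition rules.

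In chess of *range* $R\in\{1,2,\dots,\infty\}$, queens, rooks and bishops move at most $R$ squares. Ordinary infinite chess has $R=\infty$, and the *short-range* chess of [BT] has $R=7$.

A position $p$ is *eventually periodic* if there are $L,n\ge1$ such that $p(x\pm n,y)=p(x,y)$ whenever $\pm x\ge L$, and $p(x,y\pm n)=p(x,y)$ whenever $\pm y\ge L$. Such a position is specified by a finite diagram.

Let $S_1,S_2\subseteq\mathbb N^{<\omega}$, and suppose no infinite sequence has initial segments in both sets. In the *open Gale–Stewart game with draws* $G_{S_1,S_2}$, two players alternately name natural numbers. Player $i$ wins if an initial segment of the play lies in $S_i$, and otherwise the play is drawn. We call the players White and Black.

Strategies are total functions on finite sequences of moves. A *drawing* strategy is one that never loses. The *game value* for the winning player is $0$ once he has won. At his turn it is the least value of a successor plus one, and at his opponent's turn it is the supremum of the values of the successors.

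### Previous results

Evans and Hamkins [EH] realized every countable ordinal as a value in three-dimensional chess. They also showed that computable positions have values below $\omega_1^{\mathrm{CK}}$, by an argument that does not depend on the range. In the plane, Evans, Hamkins and Perlmutter [EHP] reached $\omega^4$.

The strongest results I know are those of Bolan and Tsevas [BT]. For $R=\infty$, they turn each game $G_{S_1,S_2}$ into a position computable from $S_1,S_2$. It has the same outcome and at least the same value, and winning and drawing strategies translate computably in both directions. The layout is not periodic.

For short-range chess they realize all countable values with kings and pawns, but that construction gives White no meaningful choices. Their Question 1 asks whether their main theorem holds in short-range chess.

For finite positions, mate-in-$n$ is decidable [BHS]. I know of no earlier undecidability result for eventually periodic positions.

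### New results

**Theorem 1.** *There is an eventually periodic position $U$ with the following property. For every game $G=G_{S_1,S_2}$, one can delete pawns from $U$ to obtain a position $p_G$ such that, in every range $R$:*

1. *$p_G$ is computable from $S_1$ and $S_2$.*
2. *A player can force a win from $p_G$ if and only if he can force a win in $G$. If $G$ has value $\alpha$ for him, then $p_G$ has a value $\beta$ with $\alpha\le\beta\le\omega+1+\alpha$. In particular, $\beta=\alpha$ when $\alpha\ge\omega^2$.*
3. *Every winning (respectively drawing) strategy in either game computes a winning (respectively drawing) strategy for the same player in the other. The algorithms do not depend on $G$ or $R$.*

The case $R=\infty$ sharpens the main theorem of [BT]. The case $R=7$ answers their question.

**Theorem 2.** *The following hold in every range.*

1. *Every game with $S_1,S_2$ computable is simulated by an eventually periodic position. The outcomes and values are related as in Theorem 1, and strategies translate computably in both directions.*
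2. *Deciding whether White wins a given eventually periodic position is $\Pi^1_1$-complete. There is even a single such position whose set of winning first moves is $\Pi^1_1$-complete.*
3. *The values of eventually periodic positions have supremum $\omega_1^{\mathrm{CK}}$.*
4. *Some eventually periodic position is a draw, although White has a computable strategy that defeats every hyperarithmetic strategy.*

For finite $R$, "eventually periodic" cannot be improved to "finite". Finite positions then have finitely branching game trees, so their values are finite and the winning ones are computably enumerable. We make no claim about finite positions with $R=\infty$.

Both theorems follow from a move-for-move simulation. A *tree* is a nonempty subset of $\mathbb N^{<\omega}$ closed under initial segments. Write $t\preceq s$ if $t$ is an initial segment of $s$. Write $s^-$ for the parent of $s$, and $sn$ for $s$ extended by $n$.

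**Theorem 3.** *Let $T_0$ be a computable tree. There are an eventually periodic position $P$, with White to move, and a computable assignment of distinct pawns $\pi_s$ to the nonempty $s\in T_0$, with the following property.*

*For a tree $T\subseteq T_0$ and $s\in T$, form $P_T(s)$ by deleting the pawns $\pi_t$ with $t\in T_0\setminus T$, and then advancing in turn the pawns $\pi_t$ with $\varnothing\ne t\preceq s$. In every range:*

- *advancing $\pi_{sn}$ is a legal move in $P_T(s)$ whenever $sn\in T$;*
- *after any other legal move, called a* foul*, the opponent can force mate within a number of moves bounded in terms of $s$ and the foul. He can use one computable strategy, independent of $T$ and $R$.*

### Method and credits

We list all possible violations of the rules of the tree game. For each one, the board contains a race that the opponent may start, and that he wins exactly when the violation has occurred. Neither player then has a safe waiting move.

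The idea of forcing a choice among infinitely many pawns by zugzwang, and punishing incompatible choices, comes from [BT]. So does the observation that distant moves can reset the fifty-move count. Moving an empty square through a packed board is used in [BDHW], and enforcing rules by timed races goes back to [FL]. Periodicity comes from Minsky's two-counter machines [M].

## 2. Components

We describe White's half of the board, $y\ge1$. Black's half is built by the same rules, reflected in rank $0$.

**Background.** Rank $0$ is empty. White pawns fill rank $1$ and the odd files above it. White bishops fill the even files from rank $2$ upwards. Nothing in the background can move.

Write $[i,j]$ for the square $(2i,j)$. The even-file squares a knight's move from $[i,j]$ are $[i\pm1,j\pm1]$. In these coordinates a knight therefore steps diagonally and preserves $i+j \bmod 2$, which we call its *layer*. Under these steps, each layer is a square grid graph.

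We change the contents of some even-file squares of rank at least $3$, called *track squares*. This never frees a bishop, because its four diagonal neighbours are still pawns of its own colour.

**Wires and corridors.** A *corridor* is a path of empty squares in layer $0$, along which a knight can run. A *wire* is a path of knights in layer $0$, interrupted by the bridges described next. An empty square, or *hole*, travels along a wire when the men successively step back into it.

**Bridges.** In coordinates relative to a square of layer $0$, a *bridge* consists of:

- knights on $[0,0]$ and $[1,1]$, then a pawn on $[1,0]$;
- knights on $[2,1],[3,0],[4,1],\dots,[2l-2,1]$, then a pawn on $[2l-2,0]$;
- knights on $[2l-1,1]$ and $[2l,0]$.

The diagram shows $l=5$. Only even files are drawn, and dots are background bishops.

```
. N N . N . N . N N .
N P . N . N . N P . N
```

A hole can pass through these squares in the listed order. It cannot pass in the opposite direction, since pawns do not retreat. The mirror image gives a leftward bridge.

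The middle of a bridge lies in layer $1$. A wire or corridor in layer $0$ can therefore cross it, away from its pawns, with no common square and no move between the two.

**Doors.** A *door* joins the end of a wire to the start of a corridor. Omit the last knight of a rightward bridge and continue as follows, where `F` and `o` are empty.

```
. N N . N . N . N N . .
N P . N . N . N P . . .
. . . . . . . . . F . .
. . . . . . . . . T o .
. . . . . . . . . . . o
```

The square of the second pawn is the *gate*, and the rightmost knight is the *runner*. When a hole arrives at the gate, the runner can step to the gate, then to `F`, and then along the corridor.

The square `T` holds either a background bishop or a pawn called a *trigger*. To *press* the trigger is to advance it to `F`, where it is blocked by the bishop ahead. Nothing can enter the square it leaves. A door is *closed* if a pawn stands on `F`, and *open* otherwise. Thus a press closes one of the player's own doors.

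**Duels.** A *duel* on an even file $x$ has an *accuser* and a *defender*. Each player has a knight on his square $(x,\pm2)$, called his *home*, and a rook on $(x,\pm3)$. A wire starts at each rook's square. Two pawns of the defender's colour stand on $(x\pm1,0)$.

In the next two diagrams all files are drawn, Black is in lower case, and `-` is empty. Here White is the accuser.

```
 3    B P R P B
 2    B P N P B
 1    P P P P P
 0    - p - p -
-1    p p p p p
-2    b p n p b
-3    b p r p b
```

The only moves available are the accuser's knight captures on $(x\pm1,0)$. We call the first move of this knight a *launch*. The defender's knight can recapture. Each player can then move his rook to his vacated home, sending a hole into his wire.

**Goals.** White's corridors all lead to one square $(x+6,3)$, with $x$ even. Empty the squares $(x+4,2)$ and $(x+2,1)$. Put a white bishop on $(x+4,1)$, white pawns on $(x+3,0)$ and $(x+5,0)$, and the black king on $(x-1,-2)$.

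```
 3    B P B P B P B P o
 2    B P B P B P o P B
 1    P P P P o P B P P
 0    - - * - - P - P -
-1    p p p p p p p p p
-2    b k b p b p b p b
```

Nothing here can move. A runner arriving from the corridor continues to the *mating square* $(x,0)$, marked `*`, and gives smothered mate. Black's goal, which contains the white king, is placed elsewhere along rank $0$.

## 3. The position

### 3.1 Charges

Nonempty sequences of odd length belong to White, and those of even length belong to Black. Let $*$ be a new symbol. The *patterns* against a player are the following triples:

- **(a)** $(s,s;s^-)$, for each of his sequences $s\in T_0$;
- **(b)** $(s,s;*)$, for each of his sequences $s\notin T_0$;
- **(c)** $(s,s';*)$, for any two distinct sequences of his with the same parent.

For each player, give $*$ the index $0$ and $\varnothing$ the index $1$. Index his sequences computably and bijectively by $2,3,\dots$. Also fix a computable enumeration of the patterns against him.

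For each player choose a register program that transforms $(k,0,\dots,0)$ into $(0,k_1,k_2,k_3,0,\dots,0)$, where $k_1,k_2,k_3$ are the indices in the $k$th pattern against him. Let both programs use $d\ge4$ registers. Let $Q=p_1\cdots p_d$ be the product of the first $d$ primes. Below, $r$ always denotes a positive integer coprime to $Q$.

Each player will have a row of doors numbered $0,1,2,\dots$. If $s$ has index $k$, we call his door number $2^kr$ the door $(s,r)$. Exactly the doors $(s,r)$ with $k\ge2$ have triggers. Black's door $(\varnothing,1)$ starts closed, and all other doors start open.

The pawn $\pi_s$ is the trigger of $(s,1)$. The copies with $r>1$ are there to make the position periodic.

Each pattern against a player, together with a value of $r$, gives a *charge* $(u,u';v)$ against him. Here $u,u'$ are his doors and $v$ is his opponent's door, all with second coordinate $r$. The charge is *true* if $u$ and $u'$ are closed and $v$ is open.

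**Lemma 4.** *No charge is true in $P_T(s)$. If the player to move presses a trigger other than some $\pi_{sn}$ with $sn\in T$, then a charge against him becomes true, and no charge against his opponent does.*

*Proof.* The closed doors are the $(t,1)$ with $t\preceq s$. These sequences lie in $T_0$, are closed under taking parents, and include no two siblings. So no charge is true. A press closes a door of the presser, so it cannot make a charge against his opponent true.

Suppose the trigger of $(t,r)$ is pressed. If $t\notin T_0$, a charge of type (b) is true. If $t\in T_0$ and $(t^-,r)$ is open, one of type (a) is true.

Otherwise $r=1$ and $t^-\preceq s$. Also $t\in T$, since its pawn was not deleted. By hypothesis, then, $t^-\ne s$. So $s$ extends a child $t'$ of $t^-$ whose trigger was already pressed. Hence $t'\ne t$, and a charge of type (c) is true. ∎

### 3.2 Counter machines

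A two-counter machine has a deterministic finite control. It can test its counters for zero, and it changes one counter by $\pm1$ at each step. We use the standard simulation of [M, Chapter 14].

Fix a prime $p$. From counter values $(m,0)$ with $m\ge1$, such a machine can reach $(pm,0)$ in $O(m)$ steps. In $O(m)$ steps it can also test whether $p\mid m$, ending at $(m/p,0)$ if so and at $(m,0)$ otherwise. It can therefore simulate a register program by storing registers $z_1,\dots,z_d$ as $r\prod p_i^{z_i}$. The factor $r$ does not affect the simulated computation.

For the charges against each player we use four machines. They share a first phase, which starts at $(2^kr,0)$ and simulates the register program, reaching $(M,0)$ with
$$M=3^{k_1}5^{k_2}7^{k_3}r.$$
It then transfers $M$ to the second counter and back. Let $\tau=\tau(k,r)$ be the number of steps in this phase, so that $\tau\ge M$.

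The second phases divide out factors $3,5,7$, or replace them one at a time by factors $2$. They halt as follows.

| Machine | Owner | Final counters | Door with that number |
|---|---|---|---|
| first *fast* machine | defender | $(2^{k_1}r,0)$ | $u$ |
| second *fast* machine | defender | $(2^{k_2}r,0)$ | $u'$ |
| *medium* machine | accuser | $(2^{k_3}r,0)$ | $v$ |
| *slow* machine | defender | $(r,0)$ | $(*,r)$ |

The defender is the player charged. Each division or replacement multiplies the stored number by at most $2/3$. The second phase therefore takes $O(M)$ steps, and its result is at most $M$.

### 3.3 The two networks

Each player has a directed graph divided into cells $(m,h)\in\mathbb N^2$. It contains the following.

- The configuration graphs of the four machines he owns, with disjoint state sets. A configuration with counters $(m,h)$ lies in cell $(m,h)$.
- Door number $m$ in cell $(m,0)$. The halting configurations of that cell lead to a common vertex, from which one edge leads to the door.
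- Two duel terminals in each cell $(2^kr,0)$. They correspond to the $k$th charge with parameter $r$ against each of the two players. Where he is the accuser, the terminal leads to the initial configuration of his medium machine in that cell. Where he is the defender, it leads to a fork, and then to the initial configurations of his other three machines.
- Vertices $c_m$ in cells $(m,0)$, with edges from door $m$ to $c_m$, from $c_{m+1}$ to $c_m$, and from $c_0$ to a goal terminal.

The edges in the last item will be corridors, and all others will be wires. Replace merges and forks by finite binary trees, so that all degrees are at most three. Only fork vertices have more than one outgoing edge, and each of them is reachable from only one duel.

There are finitely many types of cell, determined by $\min(m,3)$, $m\bmod 2Q$ and $\min(h,2)$.

**Drawing.** Draw the graph in a quadrant tiled by equal square cells, using the same drawing for cells of the same type. Edges between cells pass through fixed boundary points, one for each kind of edge. We require the following.

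1. Edges are polygonal paths with horizontal or diagonal segments. Every wire has a horizontal segment, and no corridor has one.
2. Within its edge, each horizontal segment is preceded and followed by diagonal segments with the same left–right direction. The exception is at a door, where the wire ends horizontally to the right and the corridor leaves down and to the right.
3. Apart from common endpoints, edges meet only where one horizontal segment and one diagonal segment cross in their interiors.
4. The bottom line is met only at terminals. There the edge lies on the diagonal going up and to the right.

To obtain such a drawing, first draw the corridors, which form a comb, without crossings. Add the wires in general position. Impose the required shapes near vertices and crossings, and give each wire a short horizontal segment. Approximate the remaining arcs by fine diagonal staircases. There are only finitely many cell types, so after rescaling all corners have integer coordinates.

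Use the same cell size for both players. Put the two terminals of each duel at the same horizontal coordinate, and the two goal terminals at different ones.

**Placing the men.** For a large integer $\lambda$, map the drawing to the board by
$$(a,b)\longmapsto[\,1+2\lambda^3a,\ 3+2\lambda^3b\,].$$
Diagonal segments become paths in layer $0$, and horizontal segments become bridges. Install the doors, with their gates at the door vertices. Install the duels and goals at their terminals.

For large $\lambda$, segments that do not meet are far apart, and so are the terminals. Crossings are far from the ends of bridges. Right-angle bends and three-way junctions in a square grid create no extra adjacencies. The only connections on the board are therefore the intended ones. Every wire is one-way, because it contains a bridge.

Each edge now has $\Theta(\lambda^3)$ squares. On each edge, some point of a diagonal segment has a neighbourhood of side $\Theta(\lambda^3)$ that meets nothing else, and these neighbourhoods can be chosen disjoint. Each has room for a back-and-forth detour in layer $0$, with nonadjacent rows, of length up to order $\lambda^6$.

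Use such detours to lengthen every transition edge of a medium machine to $\Theta(\lambda^4)$ squares, and every transition edge of a slow machine to $\Theta(\lambda^5)$ squares. Do this identically in cells of the same type.

Once $\lambda$ is fixed in Lemma 5, this defines $P$. It is eventually periodic. By the descriptions in Section 2, **the legal moves in $P_T(s)$ are exactly the presses and the launches.**

### 3.4 Routes and plans

Consider a player's homes, rook squares and wire squares. Write $a\to b$ if the man initially on $b$ could step to $a$ were it empty. A *route* is a simple directed path $\gamma$ from a home to a gate. Let $|\gamma|$ be its number of steps.

Because wires are one-way, the routes from the duel of a charge $(u,u';v)$ are exactly these:

- the defender's two fast routes, to $u$ and $u'$;
- the accuser's medium route, to $v$;
- the defender's slow route, to a door that is always open.

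The *plan* of a route is the following sequence of moves, starting with the home empty. Bring the hole along the route to the gate. Then move the runner through the gate, the door and the corridors to the mating square. Let $\|\gamma\|$ be the number of moves in the plan.

**Lemma 5.** *If one player's plans from two different duels share a square, their paths agree from that square onwards. Moreover, $\lambda$ can be chosen so that in every duel, for either fast route,*
$$|\gamma_{\rm medium}|>2\|\gamma_{\rm fast}\|,\qquad |\gamma_{\rm slow}|>2\|\gamma_{\rm medium}\|. \tag{1}$$

*Proof.* Crossing edges share no square, and forks are reachable from only one duel. This gives the first assertion.

Number the speeds fast, medium and slow by $i=1,2,3$. A route of speed $i$ contains at least $\tau$ transition edges of its machine. Its whole plan contains $O(\tau+M)=O(\tau)$ edges, including the corridors. Each of these has $O(\lambda^{i+2})$ squares. Hence
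$$c\,\tau\lambda^{i+2}\le|\gamma|\le\|\gamma\|\le C\,\tau\lambda^{i+2},$$
where $c,C>0$ are independent of the duel and of $\lambda$. All four routes of a duel have the same $\tau$. Any sufficiently large $\lambda>2C/c$ gives (1). ∎

## 4. Proof of Theorem 3

The advances of the pawns $\pi_{sn}$ are presses, so they are legal. It remains to punish a foul. The argument is the same for both colours, so suppose Black commits it. We must allow for Black starting any number of further duels.

### 4.1 White's strategy

By Lemma 4, every charge $(u,u';v)$ against White is false just after the foul. Using the state of the doors at that moment, assign a *refutation* to its duel.

- If $u$ or $u'$ is open, the refutation is a fast plan through an open one.
- Otherwise it is the slow plan. In this case Black's door $v$ is closed.

White's first reply is as follows.

- If the foul was a launch, he recaptures and adopts that duel's refutation as his *current plan*.
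- If the foul was a press, Lemma 4 supplies a true charge against Black. White launches its duel, capturing to the right, and adopts its medium plan.

Call this duel the *first duel*. Let $\rho$ denote the number of moves left in the current plan, and let $\rho_0$ be its initial value. Put
$$A=(\text{the larger of the kings' files})+2\rho_0+10,\qquad B=A+4\rho_0 .$$
A plan of length $\ell$ lies within $2\ell$ files of its mating square. So the region $x<A$ contains both goals, the first duel with its surroundings, and all White plans of length at most $\rho_0$.

From now on White uses the first applicable rule.

1. If Black has just launched onto a square with $x\le B$, and White's knight in that duel is still at home, White recaptures. If the duel's refutation has fewer than $\rho$ moves, it becomes the current plan.
2. If White launched the first duel, and Black's knight from that duel has just landed on a positive rank, White captures it.
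3. Otherwise White makes a *free move*. Free moves alternate between the next move of the current plan and a press of an untouched trigger with $r>1$ in $x>B$. The first free move is a plan move.

Here "untouched" means that no move has involved the trigger's square or the square in front of it. Such triggers always exist. These presses serve only to reset the fifty-move count.

The number $\rho$ never increases. Consequently:

> **(2)** From any moment, White completes a plan within $2\rho$ further free moves.

### 4.2 Verification

We show by induction along the play that White's prescribed moves are legal, and that no black knight passes from a gate into its door. Assume this has held so far.

**Step 1: Black's available moves.** White has never entered a negative rank. Apart from duel knights, he has captured at most the one pawn taken in his launch. All other black pawns on odd files have therefore stayed in place. So Black's bishops and king have been immobile, and his rooks have been confined to their files.

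In the file of a duel, Black's rook can only move between ranks $-3$ and $-2$. The pawn on rank $-1$ can only advance to rank $-2$. Black's wire men and runners have stayed on the wires, and his closed doors have stayed closed. None of this depends on $R$.

Thus Black's moves are presses, moves within wires, these rook and pawn moves, and moves of duel knights. A black duel knight can have moved only if Black is the accuser in its duel, or if White launched that duel.

**Step 2: unanswered launches stay far away.** Call a black knight *stray* if it launched and was not recaptured at once. Each stray move, including the launch, is answered by a free move. By (2), there are at most $2\rho_0$ stray moves.

We claim that the $j$th stray move lands in $x>B-2j$. There are three possibilities.

- It is a launch landing in $x>B$.
- It starts where an earlier stray move ended.
- It is a launch in a duel whose white knight was captured at home by an earlier stray move. It then lands one file from that capture.

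The claim follows by induction on $j$. Hence strays stay in $x>A$. They cannot give check, guard the mating square, or disturb a plan of length at most $\rho_0$.

**Step 3: rule 2 can be followed.** Suppose White launched the first duel, on file $x$, by capturing on $(x+1,0)$. Until it enters White's half, Black's knight from that duel can only move between its home and $(x+1,0)$. It has four ways to enter, and each has a reply.

| Knight lands on | White captures with |
|---|---|
| $(x,2)$ or $(x+2,2)$ | the pawn on $(x+1,1)$ |
| $(x-1,1)$ | the bishop on $(x-2,2)$ |
| $(x+3,1)$ | the bishop on $(x+4,2)$ |

Among the squares involved, only the home $(x,2)$ belongs to a plan. The knight's first move was answered by a free move. So before the knight enters, White has either made the first move of his initial plan or abandoned that plan. In both cases he no longer needs this home.

Steps 1–3 also show that White is never in check.

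**Step 4: the current plan can be followed.** An adopted plan has length at most $\rho_0$, so it lies in $x<A$. Its home has just been vacated. Its door was open after the foul and remains open, since White presses only in $x>B$. By Steps 1–3, Black cannot obstruct it.

It remains to check that White's earlier plans have not altered it. Suppose an earlier plan changed a square $z$ of the new one. If it moved the runner then it also changed the gate, so we may take $z$ on the path of the plan.

By Lemma 5, the two plans agree from $z$ onwards. On reaching $z$, the earlier plan therefore had no more moves left than the new plan has in total. Since $\rho$ never increases, the new plan has at least $\rho$ moves. Rule 1 would not have adopted it, a contradiction.

**Step 5: Black cannot pass a door.** Suppose his next move does so. Then the door is open and its gate pawn has moved.

Trace first moves backwards from that pawn. The first move of a wire man or rook goes to an initially occupied square, whose original occupant must have moved earlier. The times strictly decrease, so this process ends at a duel knight. It produces a route $\gamma$ to the door such that Black made at least $|\gamma|$ rook and wire moves after that knight first moved. White answered each of them with a free move.

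By Step 1 there are two cases.

*White launched this duel.* Its charge was true, so Black's fast routes end at closed doors. Thus $\gamma$ is the slow route, and (1) gives $|\gamma|>2\rho_0$. This contradicts (2).

*Black launched this duel.* Then $\gamma$ is the medium route. Its door is open, so the refutation is a fast plan, say of length $f$. After White's reply to the launch we had $\rho\le f$. For the first duel this holds by definition. For a later duel with $f<\rho$, the refutation lay in $x<A$, so rule 1 applied and White adopted it. But (1) gives $|\gamma|>2f$, again contradicting (2).

This completes the induction.

**Step 6: White mates in bounded time.** Rule 1 applies at most once for each of the finitely many duels in $x\le B+1$. Rule 2 applies at most once. There are at most $2\rho_0$ free moves. So White completes a plan within a number of moves fixed at the time of the foul. Its last move is a knight check against an immobile king. By Steps 1–3 the knight cannot be captured, so this is mate.

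No draw intervenes. Until he is mated, Black always has a trigger to press, so he is not stalemated. Of any two consecutive White moves, at least one is a capture or a pawn move. Before the foul, every move was a pawn move. So neither the fifty-move rule nor repetition applies.

Finally, the strategy uses only the fixed position $P$ and the moves played. It is computable and independent of $T$ and $R$. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Let $U$ be the position of Theorem 3 for $T_0=\mathbb N^{<\omega}$. We use the reduced game tree of [BT]. Call a sequence *lost* if it has an initial segment in the winning set of the player who is not to move. Let $T$ consist of the sequences with no lost proper initial segment.

The leaves of $T$ are exactly its lost nodes. Every other node has all its children in $T$. The infinite branches of $T$ are exactly the drawn plays of $G$.

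Put $p_G=P_T(\varnothing)$. Since $T$ is computable from $S_1,S_2$, so is $p_G$.

**Strategies.** Let $\sigma$ be a drawing strategy in $G$. In chess, advance $\pi_{s\sigma(s)}$ at $P_T(s)$, and punish any foul by Theorem 3. This player never has to move at a leaf, so the strategy does not lose. If $\sigma$ is winning, it is consistent with no infinite branch. The opponent must then eventually commit a foul and is mated.

No oracle for $T$ is needed to recognize a foul. A legal move is a foul exactly when it is not the advance of some $\pi_{sn}$.

Conversely, let $\sigma$ be a drawing strategy in chess. Given $s$, apply $\sigma$ to the corresponding sequence of presses. Play $n$ if it advances $\pi_{sn}$, and play $0$ otherwise.

By Theorem 3, $\sigma$ never commits the first foul in a play consistent with it. So the resulting play of $G$ either follows an infinite branch of $T$, or reaches a leaf with the opponent to move. It is therefore drawn or won. If $\sigma$ is winning, the first alternative is impossible.

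This proves the assertions about strategies and outcomes. The same argument applies from any $s\in T$.

**Values.** Fix a player. For nodes $s\in T$ from which he wins, let $\alpha(s)$ be the value in $G$ and $\beta(s)$ the value of $P_T(s)$. His own fouls lose, and his opponent's fouls lead to finite values.

Suppose $s$ already has an initial segment in his winning set. Then $\alpha(s)=0$. Either $s$ is a leaf with the opponent to move, or all its children are. So $\beta(s)\le\omega+1$.

At any other node where he is to move,
$$\alpha(s)=\min_n\alpha(sn)+1,\qquad \beta(s)=\min_n\beta(sn)+1,$$
with both minima over the same winning children. At any other node where the opponent is to move,
$$\alpha(s)=\sup_n\alpha(sn),\qquad \sup_n\beta(sn)\le\beta(s)\le\max\bigl(\omega,\ \sup_n\beta(sn)\bigr).$$

Induction on $\beta(s)$ gives $\alpha(s)\le\beta(s)$. Induction on $\alpha(s)$ gives $\beta(s)\le\omega+1+\alpha(s)$. In each induction, among nodes of equal value, treat the winner's turns first. Finally, $\omega+1+\alpha=\alpha$ for $\alpha\ge\omega^2$. ∎

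### Proof of Theorem 2

For part 1, the reduced tree $T$ is computable. Apply the preceding proof with $T_0=T$, so that no pawn is deleted.

For the other parts we use three classical facts [Ro, Chapter 16].

- There is a uniformly computable sequence of trees $V_e$ for which $\{e:V_e\text{ is well-founded}\}$ is $\Pi^1_1$-complete.
- The ranks of computable well-founded trees are cofinal in $\omega_1^{\mathrm{CK}}$.
- Some computable tree has an infinite branch but no hyperarithmetic one.

Given any uniformly computable sequence of trees $(V_e)$, let $T_0$ consist of all initial segments of the sequences
$$(e,a_1,0,a_2,0,\dots,a_n,0),\qquad (a_1,\dots,a_n)\in V_e .$$
Let $P$ be the position from Theorem 3. White always has a move within $T_0$. After advancing $\pi_{(e)}$, he wins if $V_e$ is well-founded, and otherwise the position is a draw. Each of these positions is eventually periodic.

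The first fact now gives the hardness assertions in part 2. For membership in $\Pi^1_1$, use open determinacy: White wins exactly when every Black strategy is consistent with some finite play that White wins.

If $V_e$ is well-founded, induction on $V_e$ shows that the value after advancing $\pi_{(e)}$ is at least the rank of $V_e$. The second fact, applied to constant sequences, and the upper bound of [EH] give part 3.

For part 4, take every $V_e$ to be the tree in the third fact, and advance $\pi_{(0)}$. The position is a draw. Let White always play $0$ and punish any foul, which is a computable strategy. A Black strategy that survives against it computes an infinite branch of the tree, so it is not hyperarithmetic. ∎
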